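\documentclass[letterpaper,12pt,reqno]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\roman*)$,ref=(\roman*)}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ana}[1]{\mathrel{\underset{#1}{\Leftrightarrow}}}
\newcommand{\Rtrue}{\mathfrak R^{\mathrm{true}}}

\title{A Short Proof of the Transfer Theorem\\ for Strategically Analogous Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of \citet{FT}. The theorem says that equilibria carry over between \emph{strategically analogous} mechanisms, and that common knowledge of equilibrium does too when agents reason by the analogy. The original proof treats these claims separately and derives the first from a characterization of valid analogies by affine payoff transformations. We show that both are instances of one elementary lemma, because the true payoff comparisons obey the same closure rule as the comparisons an agent is aware of. The argument involves no calculation with utilities, gives the converse of each claim, and covers strategic equivalence as a special case. We also give a brief geometric proof of the affine characterization itself.
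\end{abstract}

\section{Introduction}

A bidder who has mastered one auction often has little to learn about another. Suppose she knows how to bid in a first-price auction with an entry fee of one dollar, and the fee rises to two. She can halve all values, work out her bid in the old auction, and double it. \citet{FT} call mechanisms related in this way \emph{strategically analogous}. In their model, agents are aware of some comparisons between payoffs and use analogies to infer others. Their main result, Theorem~2 of their paper, has two parts. First, relabeling an equilibrium of one mechanism produces an equilibrium of the other. Second, if the original equilibrium and agents' use of the analogy are commonly known, then so is the new equilibrium.

The two parts have different proofs. The second follows from the rules of inference that agents use. The first rests on their Proposition~1, where a five-step argument shows that an analogy which never leads from true comparisons to false ones must relate payoffs by a positive affine map. Such maps are then seen to preserve best responses. Their Theorem~1, on strategically equivalent mechanisms, is proved separately.

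Our main contribution is to show that the first part needs no argument of its own. Imagine an observer who is aware of all the true comparisons and no others. An analogy is valid exactly when it teaches her nothing new, that is, when her comparisons are already closed under it. Moreover, a strategy profile is an equilibrium exactly when she is aware that no deviation pays. The transfer of equilibrium is therefore the transfer of knowledge, applied to this observer. Theorem~\ref{th:transfer} obtains both parts, with their converses, from a single lemma whose proof uses only the definitions.

Our second contribution concerns the affine characterization, which remains useful for checking examples. Proposition~\ref{prop:affine} recovers it in full from the fact that a convex subset of the plane with no vertical segment lies on a line.

We proceed as follows. Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:model} sets out the model. Section~\ref{sec:analogy} states the transfer theorem and the affine characterization. Section~\ref{sec:discussion} considers the scope of the argument. Appendix~\ref{app:proofs} contains the proofs.

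\section{Related literature}\label{sec:lit}

The model, the transfer theorem and the affine characterization are all due to \citet{FT}, and theirs is the only earlier proof of the theorem that we know. The step of mixing pure analogies and then transferring a no-deviation comparison is also theirs: they use it to transfer knowledge. What we add is that this step, stated for an arbitrary closed set of comparisons, proves the entire theorem. The underlying principle is familiar from logic, where a sound rule of inference is one under which the true sentences are closed; see \citet{Tarski} on deductively closed sets. Describing awareness by a set of statements goes back to \citet{FH}.

The first part of the theorem belongs to a literature on transformations of games. \citet[Chapter~3]{HS} study invariance under relabelings and positive affine changes of payoffs. \citet{MV} compare games through players' rankings of mixed strategies, and \citet{TC} characterize the separable payoff transformations that always preserve equilibria. Our argument is close in spirit to the elementary observation that a relabeling which preserves preferences also preserves equilibria.

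Finally, the affine characterization is a form of the uniqueness theorem for expected utility \citep{vNM,HM}. The idea of deducing an affine relation from the convexity of a set of utility vectors appears in \citet{DM}, and our proof of Proposition~\ref{prop:affine} is a planar version of it.

\section{Model}\label{sec:model}

We use the model of \citet{FT}, with their definitions of equilibrium and of its common knowledge written as set inclusions.

\subsection{Mechanisms, comparisons, and equilibria}

Fix a finite set of agents $\mathcal I$, an outcome space $\mathcal Y$, a type space $\mathcal T=\prod_i\mathcal T_i$, and utilities $u_i:\mathcal T_i\times\mathcal Y\to\mathbb R$. A \emph{mechanism} $X=(\mathcal A,\Phi)$ consists of action profiles $\mathcal A=\prod_i\mathcal A_i$ and an outcome rule $\Phi:\mathcal A\to\Delta(\mathcal Y)$. A \emph{payoff situation} for agent $j$ is a triple $(X,t_j,A)$ with $t_j\in\mathcal T_j$ and $A\in\Delta(\mathcal A)$. Its payoff is
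\[
U_j^X[t_j,A]:=\int_{\mathcal A}\int_{\mathcal Y}u_j(t_j,y)\,d\Phi(a)(y)\,dA(a).
\]
We identify a pure profile $a$ with the point mass $\delta_a$. We keep the standing conventions of \citet{FT}: the spaces are standard Borel, utilities and kernels are measurable, bijections are measurable in both directions, and the expected utilities that appear are finite (see Remark~\ref{rem:finite}).

A \emph{payoff comparison} is a formal statement, true or false, of the form
\[
U_j^X[t_j,A]\ge U_j^X[t_j,B].
\]
Let $\mathfrak R$ be the set of all such statements, across all agents and mechanisms, and let $\Rtrue$ be the set of true ones.

A \emph{strategy profile} $\sigma$ consists of kernels $\sigma_i:\mathcal T_i\to\Delta(\mathcal A_i)$. A prior $F\in\Delta(\mathcal T)$ comes with regular conditional distributions $F(\cdot\mid t_j)$ on $\mathcal T_{-j}$. Type $t_j$ then faces the distribution of opposing actions
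\[
A_{-j}(\sigma,F\mid t_j):=\int\bigotimes_{k\ne j}\sigma_k(t_k)\;F(dt_{-j}\mid t_j).
\]

\begin{definition}\label{def:eq}
The \textbf{no-deviation set} $\mathcal D(X,\sigma,F)$ consists of the comparisons
\[
U_j^X\bigl[t_j,\sigma_j(t_j)\otimes A_{-j}(\sigma,F\mid t_j)\bigr]
\ge
U_j^X\bigl[t_j,A_j\otimes A_{-j}(\sigma,F\mid t_j)\bigr],
\]
one for each $j\in\mathcal I$, $t_j\in\mathcal T_j$ and $A_j\in\Delta(\mathcal A_j)$. The profile $\sigma$ is a Bayes--Nash \textbf{equilibrium} of $X$ for $F$ if $\mathcal D(X,\sigma,F)\subseteq\Rtrue$.
\end{definition}

\subsection{Knowledge of equilibrium}

An \emph{awareness profile} $\omega=(\mathcal R_h^\omega)_{h\in\mathcal I}$ lists the set $\mathcal R_h^\omega\subseteq\mathfrak R$ of comparisons that each agent $h$ is aware of. An \emph{entertainment set} is a nonempty set of awareness profiles, interpreted as those an agent regards as possible. Each agent $i$ has a commonly known, nonempty family $\mathfrak E_i$ of entertainment sets that she might hold. These families enter the theorem only through the collection
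\[
\mathfrak K:=\bigl\{\mathcal R_h^\omega:\ h,i\in\mathcal I,\ \mathcal E\in\mathfrak E_i,\ \omega\in\mathcal E\bigr\}.
\]

\begin{definition}\label{def:ck}
An equilibrium $\sigma$ of $X$ for $F$ is \textbf{commonly known} if $\mathcal D(X,\sigma,F)\subseteq\mathcal R$ for every $\mathcal R\in\mathfrak K$.
\end{definition}

\subsection{Reasoning by analogy}

A \emph{payoff analogy} is an ordered pair of payoff situations for one agent $j$, written $(X,t_j,A)\ana{j}(X',t_j',A')$. Given a set $\mathcal L$ of analogies, let $\overline{\mathcal L}$ be its smallest superset that is stable under two operations:
\begin{enumerate}
\item \textbf{Symmetry.} Exchange the two sides of an analogy.
\item \textbf{Mixtures.} From analogies $(X,t_j,A^s)\ana{j}(X',t_j',A'^s)$, indexed measurably by the points of a probability space $(S,\mu)$, form
\[
\Bigl(X,t_j,\int A^s\,d\mu\Bigr)\ana{j}\Bigl(X',t_j',\int A'^s\,d\mu\Bigr).
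\]
\end{enumerate}

\begin{definition}\label{def:closed}
A set $\mathcal R\subseteq\mathfrak R$ is \textbf{closed under} $\mathcal L$ if
\[
\bigl(U_j^X[t_j,A]\ge U_j^X[t_j,B]\bigr)\in\mathcal R
\quad\Longrightarrow\quad
\bigl(U_j^{X'}[t_j',A']\ge U_j^{X'}[t_j',B']\bigr)\in\mathcal R
\]
whenever $\overline{\mathcal L}$ contains both $(X,t_j,A)\ana{j}(X',t_j',A')$ and $(X,t_j,B)\ana{j}(X',t_j',B')$. It is \textbf{common knowledge that agents reason according to} $\mathcal L$ if every $\mathcal R\in\mathfrak K$ is closed under $\mathcal L$.
\end{definition}

Since $\mathfrak R$ is closed and intersections of closed sets are closed, every set of comparisons has a smallest closed superset.

\begin{definition}\label{def:valid}
The set $\mathcal L$ is \textbf{valid} if the smallest closed superset of each $\mathcal R\subseteq\Rtrue$ lies in $\Rtrue$.
\end{definition}

Taking $\mathcal R=\Rtrue$ shows that validity makes $\Rtrue$ closed. Conversely, if $\Rtrue$ is closed, it contains the smallest closed superset of each of its subsets. Thus
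\begin{equation}\label{eq:valid}
\mathcal L\text{ is valid}\quad\Longleftrightarrow\quad\Rtrue\text{ is closed under }\mathcal L.
\end{equation}

\section{Strategic analogy}\label{sec:analogy}

Consider mechanisms $X=(\mathcal A,\Phi)$ and $X'=(\mathcal A',\Phi')$, together with bijections $\alpha_i:\mathcal A_i\to\mathcal A_i'$ and $\tau_i:\mathcal T_i\to\mathcal T_i$ for each agent. We write $\alpha$ and $\tau$ for the product maps and use the subscript $\#$ for pushforwards.

\begin{definition}\label{def:analogous}
The mechanisms are \textbf{strategically analogous through} $(\alpha,\tau)$ if the following set is valid:
\[
\mathcal L_{\alpha,\tau}:=\Bigl\{(X,\tau_j(t_j),a)\ana{j}(X',t_j,\alpha(a)):\ j\in\mathcal I,\ t_j\in\mathcal T_j,\ a\in\mathcal A\Bigr\}.
\]
\end{definition}

Relabeling a prior is understood to relabel its conditional distributions as well:\footnote{This is a regular conditional distribution of $\tau_\#F$, by the change of variables $s_j=\tau_j(t_j)$ in the identity $F(B\times C)=\int_B F(C\mid t_j)\,dF_j(t_j)$, where $F_j$ is the marginal on $\mathcal T_j$. The same convention is implicit in \citet{FT}. The versions must be matched because equilibrium constrains every type, including those in null sets.}
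\begin{equation}\label{eq:conditional}
(\tau_\#F)\bigl(\cdot\mid\tau_j(t_j)\bigr)=(\tau_{-j})_\#F(\cdot\mid t_j).
\end{equation}
We can now state the transfer theorem. Its ``only if'' directions are Theorem~2 of \citet{FT}.

\begin{theorem}\label{th:transfer}
Suppose $X$ and $X'$ are strategically analogous through $(\alpha,\tau)$. Let $F$ be a prior, let $\sigma$ be a strategy profile in $X$, and set $\sigma_i'(t_i):=(\alpha_i)_\#\sigma_i(\tau_i(t_i))$.
\begin{enumerate}
\item The profile $\sigma$ is an equilibrium of $X$ for $\tau_\#F$ if and only if $\sigma'$ is an equilibrium of $X'$ for $F$.
\item Suppose these profiles are equilibria and it is common knowledge that agents reason according to $\mathcal L_{\alpha,\tau}$. Then $\sigma$ is commonly known if and only if $\sigma'$ is.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:transfer} gives the proof. The analogy pairs off the no-deviation comparisons of $\sigma$ with those of $\sigma'$, so a closed set contains all of the former exactly when it contains all of the latter. Part~$(i)$ is this statement for the closed set $\Rtrue$, and part~$(ii)$ is the same statement for the closed sets in $\mathfrak K$.

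Theorem~1 of \citet{FT} is a special case. Call $X$ and $X'$ \emph{strategically equivalent through} $\alpha$ if $U_j^{X'}[t_j,\alpha(a)]=U_j^X[t_j,a]$ for all $j$, $t_j$ and $a$.

\begin{corollary}\label{cor:equivalence}
If $X$ and $X'$ are strategically equivalent through $\alpha$, both parts of Theorem~\ref{th:transfer} hold with $\tau$ equal to the identity.
\end{corollary}

\subsection{The affine characterization}

To apply the theorem, one needs a way to recognize valid analogies. Call a pair $p=(X,t_j)$ a \emph{position} of agent $j$. The next result is Proposition~1 of \citet{FT}, and Appendix~\ref{app:affine} gives a shorter proof of it.

\begin{proposition}\label{prop:affine}
A set $\mathcal L$ of analogies is valid if and only if there are positive affine maps $\ell^j_{pq}:\mathbb R\to\mathbb R$, one for each agent $j$ and each ordered pair of her positions $p=(X,t_j)$ and $q=(X',t_j')$, such that $\ell^j_{qp}=(\ell^j_{pq})^{-1}$ and
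\begin{equation}\label{eq:affine}
U_j^{X'}[t_j',A']=\ell^j_{pq}\bigl(U_j^X[t_j,A]\bigr)
\end{equation}
for every analogy $(X,t_j,A)\ana{j}(X',t_j',A')$ in $\mathcal L$.
\end{proposition}

In the entry-fee example of the introduction, $\alpha_i$ doubles bids and fixes nonparticipation, and $\tau_i$ halves values. Every payoff in the new auction is then twice its counterpart in the old one, so the analogy is valid.

\begin{remark}\label{rem:finite}
The proof of Theorem~\ref{th:transfer} uses the finiteness convention as \citet{FT} do in their proof of part~$(ii)$: the mixtures it forms are taken to have finite payoffs in both mechanisms. This is automatic when payoffs are bounded. With unbounded payoffs, one might instead discard nonintegrable profiles in each mechanism separately. The theorem also holds under that reading, with one additional check. The ``only if'' part of Proposition~\ref{prop:affine}, whose proof uses only two-point mixtures, shows that $U_j^{X'}[t_j,\alpha(\cdot)]$ is a positive affine function of $U_j^X[\tau_j(t_j),\cdot\,]$. Hence $A$ is discarded exactly when $\alpha_\#A$ is, and the proof applies unchanged to the remaining profiles.
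\end{remark}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{th:transfer} never asks why a comparison is true. It therefore applies to any preferences over mixed action profiles, once $\Rtrue$ is defined by those preferences. This includes cases in which the affine characterization fails. Suppose, for instance, that action sets are finite and that agents judge a mixed profile by the lowest payoff in its support. Take $X\neq X'$ with
\[
U_j^{X'}[t_j,\alpha(a)]=\bigl(U_j^X[\tau_j(t_j),a]\bigr)^3
\qquad\text{for all }j,\ t_j,\ a.
\]
Every analogy in $\overline{\mathcal L_{\alpha,\tau}}$ pairs some $A$ with $\alpha_\#A$, and cubing commutes with taking minima. The analogy is thus valid and the theorem applies, although payoffs need not be affinely related.

The argument also extends to other solution concepts. Dominance of a strategy, for example, is expressed by the comparisons in Definition~\ref{def:eq} with an arbitrary $M\in\Delta(\mathcal A_{-j})$ in place of $A_{-j}(\sigma,F\mid t_j)$. Since $(\alpha_{-j})_\#$ is a bijection, equivalence~\eqref{eq:transfer} below pairs off these comparisons too. This yields the preservation of dominant strategies in Proposition~2 of \citet{FT}, along with its common-knowledge counterpart. Their applications, which determine when particular auctions and tariffs are analogous, require separate arguments that we do not revisit.

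\appendix

\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{th:transfer}}\label{app:transfer}

Write $\mathcal D:=\mathcal D(X,\sigma,\tau_\#F)$ and $\mathcal D':=\mathcal D(X',\sigma',F)$.

\begin{lemma}\label{lem:transfer}
If $\mathcal R$ is closed under $\mathcal L_{\alpha,\tau}$, then $\mathcal D\subseteq\mathcal R$ if and only if $\mathcal D'\subseteq\mathcal R$.
\end{lemma}

\begin{proof}
Fix $j$ and $t_j$, and let $s_j:=\tau_j(t_j)$. For any $A\in\Delta(\mathcal A)$, mixing the analogies $(X,s_j,a)\ana{j}(X',t_j,\alpha(a))$ over $a\sim A$ puts $(X,s_j,A)\ana{j}(X',t_j,\alpha_\#A)$ in $\overline{\mathcal L_{\alpha,\tau}}$. Its reverse is there by symmetry. Since $\mathcal R$ is closed, for all $A,B\in\Delta(\mathcal A)$,
\begin{equation}\label{eq:transfer}
\bigl(U_j^X[s_j,A]\ge U_j^X[s_j,B]\bigr)\in\mathcal R
\iff
\bigl(U_j^{X'}[t_j,\alpha_\#A]\ge U_j^{X'}[t_j,\alpha_\#B]\bigr)\in\mathcal R.
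\end{equation}
Let $M:=A_{-j}(\sigma,\tau_\#F\mid s_j)$. By the definition of $\sigma'$ and \eqref{eq:conditional},
\[
A_{-j}(\sigma',F\mid t_j)
=(\alpha_{-j})_\#\int\bigotimes_{k\ne j}\sigma_k(\tau_k(t_k))\;F(dt_{-j}\mid t_j)
=(\alpha_{-j})_\#M.
\]
Now take $A=\sigma_j(s_j)\otimes M$ and $B=A_j\otimes M$ in \eqref{eq:transfer}. Because $\alpha$ acts agent by agent, the left comparison is the member of $\mathcal D$ indexed by $(j,s_j,A_j)$, and the right one is the member of $\mathcal D'$ indexed by $(j,t_j,(\alpha_j)_\#A_j)$. Since $\tau_j$ and $(\alpha_j)_\#$ are bijections, these comparisons exhaust $\mathcal D$ and $\mathcal D'$ as $j$, $t_j$ and $A_j$ vary.
\end{proof}

For part~$(i)$, apply the lemma to $\Rtrue$, which is closed by \eqref{eq:valid}. For part~$(ii)$, apply it to each $\mathcal R\in\mathfrak K$, which is closed by hypothesis. \qed

\subsection{Proof of Corollary~\ref{cor:equivalence}}

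The analogies whose two sides have equal payoffs include those in $\mathcal L_{\alpha,\mathrm{id}}$, and they are stable under symmetry and mixtures. They therefore include all of $\overline{\mathcal L_{\alpha,\mathrm{id}}}$. Hence $\Rtrue$ is closed under $\mathcal L_{\alpha,\mathrm{id}}$, and Theorem~\ref{th:transfer} applies by \eqref{eq:valid}. \qed

\subsection{Proof of Proposition~\ref{prop:affine}}\label{app:affine}

Let $S^j_{pq}\subseteq\mathbb R^2$ be the set of payoff pairs of agent $j$'s analogies in $\overline{\mathcal L}$ from position $p$ to position $q$. Two-point mixtures make this set convex, and symmetry makes $S^j_{qp}$ its reflection in the diagonal. By \eqref{eq:valid}, applied in both directions, $\mathcal L$ is valid exactly when, for all $j,p,q$,
\begin{equation}\label{eq:order}
x\ge x'\iff y\ge y'
\qquad\text{for all }(x,y),(x',y')\in S^j_{pq}.
\end{equation}

$(\Rightarrow)$. By \eqref{eq:order}, the line through any two distinct points of $S^j_{pq}$ has finite positive slope. Three noncollinear points would span a triangle inside $S^j_{pq}$, and a triangle contains a vertical segment. Thus $S^j_{pq}$ lies in the graph of a positive affine map; this is trivial if it has at most one point. For $p\ne q$, choose such a map for one ordering of the pair and its inverse for the other. For $p=q$, applying \eqref{eq:order} to $(x,y)$ and its reflection $(y,x)$ gives $x=y$, so choose the identity.

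$(\Leftarrow)$. The analogies satisfying \eqref{eq:affine} are stable under symmetry because $\ell^j_{qp}=(\ell^j_{pq})^{-1}$, and under mixtures because affine maps commute with averages. They therefore include all of $\overline{\mathcal L}$. Each $S^j_{pq}$ then lies in the graph of a strictly increasing function, which gives \eqref{eq:order}. \qed

\end{document}
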